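# Counting the dark-antidark and dark-bright solitons generated by quenching a particle-imbalanced bosonic mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive counting laws for the solitons produced when a one-dimensional Bose mixture is quenched across its miscibility threshold. The laws hold for nearly equal couplings, where the spin dynamics obeys the Landau-Lifshitz equation. After an immiscible-to-miscible quench, a large domain of $N_B$ atoms breaks into solitons that each carry $N_*=\pi\sqrt{n/2\delta}$ atoms. Here $n$ is the total density and $\delta$ is the distance of the final coupling from the threshold. The number of solitons with relative depth at least $d$ is $(N_B/N_*)\sqrt{1-d}$ to leading order, whatever the shape of the domain walls. For the immiscible ground state we obtain the individual eigenvalues and the count to within a bounded error. An exact count is also given for the opposite quench. Without fitted parameters, the miscible-side law falls within 7–20% of the published dark-antidark numbers for large trapped mixtures with $\delta\le0.225$.

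## I. Introduction

Two-component Bose-Einstein condensates support solitary waves in which one species fills a density notch of the other. The filling hump is localized in a dark-bright (DB) soliton and stands on a finite background in a dark-antidark (DAD) soliton [1,2]. Trains of such waves arise from counterflow [3] and from sudden changes of the interspecies interaction [4].

Kiehn, Mistakidis, Katsimiga and Schmelcher [5] simulated these quenches for imbalanced mixtures. They found DB solitons on entering the immiscible phase and DAD solitons on leaving it. The DAD number grew almost linearly with the population of the inner species, increased with the depth of the quench, and decreased with the trap frequency. These trends were established numerically, without a formula for the count.

Analytical results exist for neighboring problems. Box-shaped initial states have been solved for a single condensate [6] and for the Manakov system of equal couplings [7], which lies on the threshold itself. Close to equal couplings, the mixture reduces to a Landau-Lifshitz (LL) ferromagnet [8,9]. In that model Ivanov et al. [10] treated a single step by modulation theory. Gamayun, Miao and Ilievski [11] found the scattering data of a single domain wall, which yields no solitons on the miscible side. On the immiscible side, Brochier et al. [12] recently designed and observed two- and three-soliton states. To our knowledge, none of these works or any other gives the number of solitons created by a quench to the miscible side.

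Here we obtain that number. Let $\mathcal N(d)$ count the solitons that remove at least a fraction $d$ of the outer species at their center. For a large domain we find

$$
\mathcal N(d)\simeq\frac{N_B}{\pi}\sqrt{\frac{2\delta}{n}}\;\sqrt{1-d},\qquad 0<d<1. \tag{1}
$$

The linear growth with $N_B$ has a simple origin. On the miscible side a soliton holds fewer than $N_*=\pi\sqrt{n/2\delta}$ atoms of species $B$. We show that radiation carries only a bounded number of atoms, however large the domain is, and that the deep solitons are filled to capacity.

Section II introduces the model. Section III treats the miscible-to-immiscible quench, where the count follows from a known theorem. Section IV contains our main results, on the reverse quench. Section V compares them with the trapped simulations of Ref. [5], and Sec. VI concludes.

## II. Theoretical Framework

### A. Spin description of the mixture

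In the units of Ref. [5], the mean-field equations are

$$
i\partial_t\Psi_\sigma=\Big[-\tfrac12\partial_x^2+V+g_{\sigma\sigma}|\Psi_\sigma|^2+g_{AB}|\Psi_{\bar\sigma}|^2\Big]\Psi_\sigma,\qquad\sigma=A,B, \tag{2}
$$

where $\bar\sigma$ is the other species. Define $\delta=(g_{AA}+g_{BB})/2-g_{AB}$. Its value is $\delta_i$ before the quench and $\delta$ after it. We take $V=0$ until Sec. V, with pure species $A$ of density $n$ at infinity.

When all couplings are nearly equal, the total density stays at $n$. The state is then a unit vector $\mathbf S$, with

$$
nS_3=|\Psi_A|^2-|\Psi_B|^2,\qquad nS_\pm=n(S_1\pm iS_2),\qquad nS_+=2\Psi_A^*\Psi_B .
$$

The energy density is $n|\mathbf S_x|^2/8+n^2\delta S_3^2/4$, plus a term linear in $S_3$ that a uniform rotation removes. Set $k_0=\sqrt{2n|\delta|}$, $X=k_0x$ and $T=k_0^2t/2$. The dynamics becomes [8–10]

$$
\mathbf S_T=\mathbf S\times\big(\mathbf S_{XX}-\varepsilon^2S_3\mathbf e_3\big), \tag{3}
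$$

with $\varepsilon=1$ for a miscible and $\varepsilon=i$ for an immiscible final coupling. We adopt this established reduction as our model. Sections III and IV involve no further approximation beyond the remainders displayed.

The local fraction of species $B$ is $f=(1-S_3)/2$. We characterize the initial state by

$$
M=\int f\,dX=\frac{k_0N_B}{n},\qquad W=\int|S_+|\,dX,\qquad E=\int|\mathbf S_X|^2dX. \tag{4}
$$

In a phase-separated state only the walls contribute to $W$ and $E$.

### B. Scattering problem

Equation (3) is integrable [13–15]. Its scattering problem is

$$
\Phi_X=-\frac i2\begin{pmatrix}\lambda S_3&(\lambda+\varepsilon)S_-\\(\lambda-\varepsilon)S_+&-\lambda S_3\end{pmatrix}\Phi. \tag{5}
$$

This is the usual Lax operator, conjugated by a constant diagonal matrix to remove $\sqrt{\lambda^2-\varepsilon^2}$ from the off-diagonal entries.

Let $\Phi\sim(1,0)^{\mathsf T}e^{-i\lambda X/2}$ as $X\to-\infty$, and define $a(\lambda)=\lim_{X\to\infty}\Phi_1e^{i\lambda X/2}$. The function $a$ is conserved in time. Its zeros $\lambda_j=\xi_j+i\eta_j$ with $\eta_j>0$ label the solitons, which have velocity $2\xi_j$ and decay rate $\eta_j$. As is standard, we count solitons by counting these zeros with multiplicity.

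## III. Quench from the Miscible to the Immiscible Regime

Consider a state with constant phases, $\mathbf S=(\sin\theta,0,\cos\theta)$. Let $\theta>0$ be $C^1$ and integrable, with a single extremum, a maximum below $\pi/2$. Species $B$ then forms one hump and is everywhere the minority.

Take $\varepsilon=i$, undo the diagonal conjugation, and put $\lambda=(z-z^{-1})/2$. Equation (5) becomes

$$
\Phi_X=-\frac i4\Big[(z-z^{-1})\cos\theta\,\sigma_3+(z+z^{-1})\sin\theta\,\sigma_1\Big]\Phi. \tag{6}
$$

This is the scattering problem of a sine-Gordon pulse $2\theta$ at rest. Bronski and Johnson [16] proved that, under the stated hypotheses, its eigenvalues are simple and lie on $|z|=1$. The number in the open first quadrant equals the number of positive integers $j$ with $(2j-1)\pi<\int\sin\theta\,dX$.

That arc corresponds one-to-one to $\lambda\in i(0,1)$. Hence, away from the thresholds at which the bracket is an integer,

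$$
N_{DB}=\left\lfloor\frac12+\frac1\pi\sqrt{\frac{2|\delta|}{n}}\int|\Psi_A\Psi_B|\,dx\right\rfloor. \tag{7}
$$

Our only contribution here is the identification (6). All these solitons are at rest and overlap, so $N_{DB}$ need not equal the number of filaments in a snapshot.

## IV. Quench from the Immiscible to the Miscible Regime

From now on $\varepsilon=1$. We assume that $\mathbf S$ is smooth and that $\mathbf S-\mathbf e_3$ and its derivatives decay exponentially.

### A. Solitary waves and their atom number

Write $S_3=\cos\theta$ and $S_+=e^{i\varphi}\sin\theta$. Equation (3) reads

$$
f_T=-2[f(1-f)\varphi_X]_X,\qquad \varphi_T=\theta_{XX}/\sin\theta+(1-\varphi_X^2)\cos\theta .
$$

Let $Z=X-2\xi T$, $f=f(Z)$ and $\varphi=(1+\xi^2+\eta^2)T+\varphi_0(Z)$. The two equations are solved by $\varphi_0'=\xi/(1-f)$ and

$$
f'^2=4f^2\big[\eta^2+(1-\xi^2-\eta^2)f-f^2\big]. \tag{8}
$$

For $\eta>0$ this gives the known soliton [14] with eigenvalue $\lambda=\xi+i\eta$,

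$$
f=\frac{2\eta^2}{|\lambda^2-1|\cosh2\eta Z+|\lambda|^2-1}. \tag{9}
$$

Its depth $\max f$ and its content $\int f\,dZ$ are

$$
D(\lambda)=\tfrac12\big(|\lambda^2-1|+1-|\lambda|^2\big),\qquad m(\lambda)=\arg\frac{\lambda-1}{\lambda+1}\in(0,\pi). \tag{10}
$$

We define $\mathcal N(d)=\#\{j:D(\lambda_j)\ge d\}$. The bound $m<\pi$ corresponds to fewer than $\pi n/k_0=N_*$ atoms. It is approached as $\eta\to0$ with $|\xi|<1$, where $D\to1-\xi^2$ and the profile becomes a Lorentzian [9].

Equation (8) also allows $\eta^2=-k^2/4$ with $k>0$ and $|\xi|+k/2<1$. The solution is a trigonometric wave [9,10],

$$
f=\frac{2f_+f_-}{f_++f_--(f_+-f_-)\cos kZ},\qquad f_+f_-=\frac{k^2}4,\quad f_++f_-=1-\xi^2+\frac{k^2}4. \tag{11}
$$

This is a DAD train, with humps of species $B$ on the background $f_->0$. The mean of $f$ is $\sqrt{f_+f_-}=k/2$, so every period contains exactly $\int f\,dZ=\pi$.

The same quantum $N_*$ thus belongs to an isolated Lorentzian soliton and to one cell of a DAD train. An isolated soliton (9) is of DB type. We identify the DAD structures of Ref. [5] with these solitons while their long tails overlap.

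### B. A sum rule for arbitrary initial states

Our first result is that every initial state satisfies

$$
M=\sum_jm(\lambda_j)+R,\qquad 0\le R\le\frac W2+\frac1\pi+\frac{W^2(E+W)}{16}. \tag{12}
$$

The total number of solitons is therefore **at least $(M-R)/\pi$**. Trace formulas of this kind are standard [13]. The new point is that the bound on the radiated part $R$ does not involve the size of the domain. We derive it in three steps.

*Step 1: the real axis.* Let $Y=X-2\int_{-\infty}^Xf$, so that $Y'=S_3$. For real $\lambda\ne\pm1$ put

$$
\Phi_1=u\,e^{-i\lambda Y/2},\qquad \Phi_2=\Big|\frac{\lambda-1}{\lambda+1}\Big|^{1/2}w\,e^{i\lambda Y/2}.
$$

Then $a=e^{i\lambda M}u(\infty)$, and Eq. (5) becomes

$$
u'=\gamma w,\qquad w'=\pm\bar\gamma u,\qquad |\gamma|=\tfrac12|1-\lambda^2|^{1/2}|S_+|,
$$

with the upper sign for $|\lambda|<1$.

For $|\lambda|<1$ we have $|u|^2-|w|^2=1$. Thus $u$ never vanishes and $|u'/u|\le|\gamma|$. Integration gives, for a continuous branch of the logarithm,

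$$
|a(\xi)|\ge1,\qquad|\log a(\xi)-i\xi M|\le\tfrac W2\sqrt{1-\xi^2}\qquad(|\xi|\le1). \tag{13}
$$

In particular $\log a(\pm1)=\pm iM$.

For $|\lambda|>1$ the vector $(u,w)$ moves on the unit sphere with speed $|\gamma|$. Hence

$$
|a(\xi)|\le1,\qquad |a(\xi)|\ge\cos y\ \ \text{ if }\ y=\tfrac W2\sqrt{\xi^2-1}\le1\qquad(|\xi|>1). \tag{14}
$$

*Step 2: the upper half-plane.* The matrix in Eq. (5) equals $\lambda\,\mathbf S\cdot\boldsymbol\sigma+i(\mathbf e_3\times\mathbf S)\cdot\boldsymbol\sigma$. Let $G(X)\in SU(2)$ be the parallel-transported frame. That is, $G^{-1}(\mathbf S\cdot\boldsymbol\sigma)G=\sigma_3$, the matrix $G^{-1}G'$ is off-diagonal, and $G(-\infty)=1$. Then $h=e^{i\lambda X/2}G^{-1}\Phi$ satisfies

$$
h_1=1+\int_{-\infty}^Xq\,h_2\,dX',\qquad h_2=\int_{-\infty}^Xe^{i\lambda(X-X')}r\,h_1\,dX'. \tag{15}
$$

Here $q$ and $r$ are the two entries of the off-diagonal matrix

$$
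-G^{-1}G'+\tfrac12G^{-1}(\mathbf e_3\times\mathbf S)\cdot\boldsymbol\sigma\,G .
$$

Its first term is anti-Hermitian, with entries of modulus $|\mathbf S_X|/2$. Its second term is Hermitian, with entries of modulus $|S_+|/2$. Therefore $\operatorname{Re}(qr)=(|S_+|^2-|\mathbf S_X|^2)/4$.

Since $G(\infty)$ is diagonal, $a$ equals $h_1(\infty)$ up to a constant phase. Iterating Eq. (15) shows that $a$ is bounded in the upper half-plane and analytic across the real axis. An integration by parts gives

$$
h_1(\infty)=1+\frac i\lambda\int qr\,dX+O(\lambda^{-2}).
$$

Thus $a$ has finitely many zeros in the closed half-plane. Its canonical factorization [17] has no singular factor:

$$
a(\lambda)=e^{ic}\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\;\exp\left[\frac1{i\pi}\int\frac{\log|a(\xi)|}{\xi-\lambda}\,d\xi\right]. \tag{16}
$$

Comparing the leading terms of $\log|a|$ as $\lambda\to i\infty$ yields

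$$
2\sum_j\eta_j-\frac1\pi\int\log|a|\,d\xi=\frac14\int\big(|\mathbf S_X|^2-|S_+|^2\big)dX .
$$

By Eq. (13), the interval $[-1,1]$ contributes at most $\pi W/4$ to $\int\log|a|$. Outside it $\log|a|\le0$. Hence

$$
2\sum_j\eta_j+\frac1\pi\int_{|\xi|>1}\big|\log|a|\big|\,d\xi\le\frac{E+W}4. \tag{17}
$$

*Step 3: the phase increment.* By Eq. (13), $\arg a$ increases by $2M$ between $-1$ and $1$. The $j$th factor in Eq. (16) contributes $2m(\lambda_j)$, because $m$ is the angle that $[-1,1]$ subtends at $\lambda_j$. The exponential contributes $2R$, where

$$
R=\frac1\pi\int\frac{\log|a(\xi)|}{1-\xi^2}\,d\xi .
$$

The integrand is nonnegative by Eqs. (13) and (14). We bound it on three sets.

- On $|\xi|<1$, Eq. (13) gives a contribution of at most $W/2$.
- On $0<\xi^2-1\le4/W^2$, Eq. (14) and $-\log\cos y\le y^2$ bound the integrand by $W^2/4$. This set has length at most $4/W^2$ and contributes at most $1/\pi$.
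- Elsewhere $1/(\xi^2-1)\le W^2/4$, so Eq. (17) gives at most $W^2(E+W)/16$.

This establishes Eq. (12).

### C. Number of solitons of a given depth

The lower bound extends to a two-sided law. For each $0<d<1$ there is a constant $C_d$ such that every initial state with $M\ge C_d(E+W)$ satisfies

$$
\Big|\,\mathcal N(d)-\frac M\pi\sqrt{1-d}\,\Big|\le C_d\sqrt{M(E+W)}. \tag{18}
$$

Equation (1) therefore holds whenever $E+W\ll M$. The walls may have any shape and phase, and there may be several domains.

To derive Eq. (18), take a smooth real function $\chi$ supported in $[-1,1]$. Let $\tilde\chi$ be its Poisson extension to the upper half-plane, and put $\Lambda\chi=-\partial_\eta\tilde\chi|_{\eta=0}$. The maximum principle gives

$$
|\tilde\chi(\lambda)-\chi(\xi)|\le\eta\,\|\Lambda\chi\|_\infty .
$$

Differentiate the phase of Eq. (16) along the real axis. Each zero contributes $2\pi$ times a Poisson kernel. By the Cauchy-Riemann equations, the exponential contributes $\Lambda\log|a|$. Since $\Lambda$ is symmetric,

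$$
\int\chi\,(\arg a)'\,d\xi=2\pi\sum_j\tilde\chi(\lambda_j)+\int\log|a|\;\Lambda\chi\,d\xi .
$$

On the left, write $\arg a=M\xi+(\arg a-M\xi)$ and integrate the second term by parts. Equations (13) and (17) then give

$$
\Big|2\pi\sum_j\chi(\xi_j)-M\!\int\!\chi\,d\xi\Big|\le\frac W2\|\chi'\|_1+\frac\pi4(E+2W)\|\Lambda\chi\|_\infty. \tag{19}
$$

Approximate the indicator of $[-b,b]$ from above and below, using smooth ramps of width $\ell<\min(b,1-b)$. Then $\|\chi'\|_1=2$, and scaling gives $\|\Lambda\chi\|_\infty\le C/\ell$. Thus

$$
\#\{j:|\xi_j|\le b\}=\frac{Mb}\pi+O\Big(\ell M+\frac{E+W}\ell\Big). \tag{20}
$$

The depth is the positive root of the bracket in Eq. (8). So $D(\lambda)\ge d$ is equivalent to $\xi^2\le(1-d)(1+\eta^2/d)$.

Put $b_d=\sqrt{1-d}$. Every zero with $|\xi_j|\le b_d$ is counted in $\mathcal N(d)$. Every counted zero has either $|\xi_j|\le b_d+\ell/\sqrt d$ or $\eta_j>\ell$. By Eq. (17), at most $(E+W)/8\ell$ zeros have $\eta_j>\ell$. Choosing $\ell=\sqrt{(E+W)/M}$ in Eq. (20) proves Eq. (18).

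### D. Quench of the immiscible ground state

Let $\kappa=\sqrt{|\delta_i|/\delta}$. At fixed $M$, the ground state before the quench is the stationary magnetic droplet [14],

$$
\varphi=0,\qquad\tan\frac\theta2=\frac{\sinh(\kappa M/2)}{\cosh\kappa'X},\qquad\kappa'=\kappa\tanh\frac{\kappa M}2. \tag{21}
$$

This is the "ball and shell" state of Ref. [5] on a uniform background. For large $M$ its walls lie at $X=\pm M/2$.

Direct integration gives $W=2\pi/\kappa$, and $|\theta'|\le\kappa\sin\theta$ gives $E\le4\kappa$. The quench $g_{AB}:1.5\to0.75$ of Ref. [5] has $\kappa^2=7/3$. For this $\kappa$, Eq. (12) guarantees at least $M/\pi-4.2$ solitons, for every $M$.

For large $M$ at fixed $\kappa$ the zeros can be located individually. Put $p=1/2\kappa$ and

$$
P(\lambda)=\frac{p^2(1-\lambda^2)\,\Gamma(\frac12-ip\lambda)^4}{\Gamma(1-ip\lambda-ip)^2\,\Gamma(1-ip\lambda+ip)^2},\qquad Q(\lambda)=\frac{\cosh^2\pi p}{\cosh^2\pi p\lambda}. \tag{22}
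$$

On $(-1,1)$ let $\vartheta=\arg P$, continuous with $\vartheta(0)=0$. We show that the zeros with $\xi_j$ in any compact part of $(-1,1)$ are simple and obey

$$
\begin{aligned}
M\xi_j&=(2j-1)\pi+\vartheta(\xi_j)+O(M^{-1}),\qquad j\in\mathbb Z,\\
M\eta_j&=-\log\Big(1-\frac{\cosh^2\pi p\xi_j}{\cosh^2\pi p}\Big)+O(M^{-1}).
\end{aligned} \tag{23}
$$

Their velocities are asymptotically equally spaced, and each has $m(\lambda_j)=\pi-O(M^{-1})$. The count is the staircase

$$
\mathcal N(d)=2\left\lfloor\frac{Mb_d-\vartheta(b_d)}{2\pi}+\frac12+O(M^{-1})\right\rfloor. \tag{24}
$$

The error in Eq. (1) is therefore bounded. The count is even, as observed in Ref. [5], and the initial coupling enters only through the offset $\vartheta$.

*Reduction to single walls.* For a planar state, Eq. (15) has $q=-r=(\theta'-i\sin\theta)/2$. With $s=\log\tan(\theta/2)$, this is $q=\frac12(s'-i)\operatorname{sech}s$.

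For $X\le0$, Eq. (21) gives $s=\kappa(X+M/2)$ and $s'=\kappa$, both up to $O\big(e^{-\kappa M}(1+|X|)+e^{2\kappa'X}\big)$. On this half-line $q$ therefore differs from

$$
q_L=\kappa\alpha\operatorname{sech}\kappa(X+M/2),\qquad\alpha=\tfrac12-ip,
$$

by $O(e^{-\kappa M/2})$ in $L^1$. Likewise, $q$ is close to $q_R=-\kappa\bar\alpha\operatorname{sech}\kappa(X-M/2)$ on $X\ge0$. Solutions of Eq. (15) are Lipschitz in these $L^1$ norms, uniformly for $\eta\ge0$.

For $q=-r=\kappa\alpha\operatorname{sech}\kappa X$, the solution on the real axis behaves as $h\to(A_\alpha,B_\alpha e^{i\lambda X})$ when $X\to\infty$, with [18]

$$
A_\alpha=\frac{\Gamma(\frac12-ip\lambda)^2}{\Gamma(\frac12-ip\lambda+\alpha)\,\Gamma(\frac12-ip\lambda-\alpha)},\qquad B_\alpha=-\frac{\sin\pi\alpha}{\cosh\pi p\lambda}.
$$

Both are entire in $\alpha$, so they apply to our complex amplitude. They agree, up to normalization, with the single-wall data of Ref. [11].

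*Joining the walls.* For $0\le\eta\le\kappa/2$, extending the integrals in Eq. (15) for $q_L$ from $X=0$ to infinity costs $O(e^{-\kappa M/2})$. To this accuracy, the left solution at $X=0$ is $(A_\alpha,\,B_\alpha e^{i\lambda M/2})$.

Reflecting $X$ and exchanging components gives the solution normalized at $+\infty$. At $X=0$ it is $(B_{-\bar\alpha}e^{i\lambda M/2},\,A_{\bar\alpha})$. The Wronskian of the two solutions is $a$. Since $A_\alpha A_{\bar\alpha}=P$ and $B_\alpha B_{-\bar\alpha}=-Q$,

$$
a(\lambda)=P(\lambda)+Q(\lambda)e^{i\lambda M}+O(e^{-\kappa M/2}),\qquad0\le\eta\le\kappa/2, \tag{25}
$$

uniformly in $\xi$. This persists down to $\eta=-C/M$ for any fixed $C$, because the factor $e^{C|X-X'|/M}$ is absorbed by the decay of $q$.

For $\eta\ge\kappa/2$, Eq. (15) bounds each of the two small components at $X=0$ by $O(e^{-\kappa M/4})$. There $a=P+O(e^{-\kappa M/2})$.

*Locating the zeros.* The function $P$ tends to $1$ at infinity and vanishes in the closed upper half-plane only at $\pm1$. The function $Q$ is bounded in the strip of Eq. (25). Hence, outside fixed small discs around $\pm1$, all zeros have $\eta_j=O(M^{-1})$. Zeros inside sufficiently small discs do not enter $\mathcal N(d)$, since $D(\lambda)\le|\lambda^2-1|$.

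Put $H=P/Q$. The reflection formula for $\Gamma$ gives, on the real axis,

$$
|H(\xi)|=\Big|1-\frac{\cosh^2\pi p\xi}{\cosh^2\pi p}\Big|. \tag{26}
$$

This lies in $(0,1)$ for $|\xi|<1$. In the variable $\zeta=M\lambda$, we have $a/Q=H+e^{i\zeta}$ up to an exponentially small term, and $H$ varies by $O(M^{-1})$ over one period. Rouché's theorem gives exactly one simple zero per period. It satisfies

$$
M\lambda_j=(2j-1)\pi-i\log H(\lambda_j)+O(e^{-\kappa M/2}).
$$

The real and imaginary parts are Eq. (23).

Complex conjugation of Eq. (5) shows that the zeros of a planar state come in pairs $\lambda,-\bar\lambda$. Because $\eta_j=O(M^{-1})$, the depth condition reduces to $|\xi_j|\le b_d+O(M^{-2})$. Counting the values $j\ge1$ gives Eq. (24).

*Shallow solitons.* Equation (26) gives $|H|<1$ on the larger interval $|\xi|<\lambda_*$, where $\cosh\pi p\lambda_*=\sqrt2\cosh\pi p$. The phase of $a$ follows $Qe^{i\xi M}$ inside this interval and $P$ outside it, to within $\pi/2$.

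Near $\pm\lambda_*$, indent the real axis by half-circles of radius $O(M^{-1})$ that pass between the zeros. By the same Rouché argument, they enclose $O(1)$ zeros and change the phase by $O(1)$. The argument principle then gives $\lambda_*M/\pi+O(1)$ zeros in total.

The additional zeros, away from $|\xi|=1$, have depth $O(M^{-2})$. Only the $M/\pi$ solitons with $|\xi|<1$ keep a finite depth as the domain grows.

## V. Comparison with Harmonically Trapped Mixtures

To compare with Ref. [5], we identify $N_{DAD}$ with the limit $d\to0$ of Eq. (1). We replace $n$ by the central Thomas-Fermi density for $g\simeq1$. With $N=N_A+N_B$,

$$
N_{DAD}\simeq\frac{N_B}\pi\sqrt{\frac{2\delta}{n_0}},\qquad n_0=\Big(\frac{9\,\omega^2N^2}{32}\Big)^{1/3}. \tag{27}
$$

This is a local-density estimate for a domain near the trap center. It is not covered by the error bounds of Sec. IV.

Equation (27) predicts $N_{DAD}\propto N_B\,\delta^{1/2}(\omega N)^{-1/3}$. It accounts for the nearly linear growth with $N_B$, the decline with $N_A$ when $N_A>N_B$, and the decline with $\omega$ found in Ref. [5]. The table evaluates it for all entries of Table III of that work, where $N_A=10^4$ and $\delta=0.975-g_{AB}^f$.

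| $g^f_{AB}$ | $\omega$ | $N_B$ | Eq. (27) | Ref. [5] |
|---|---|---|---|---|
| 0.75 | 0.05 | 1000 | 32 | 40 |
| 0.75 | 0.05 | 5000 | 145 | 160 |
| 0.75 | 0.05 | 8000 | 219 | 234 |
| 0.80 | 0.05 | 5000 | 128 | 142 |
| 0.40 | 0.05 | 5000 | 232 | 334 |
| 0.75 | 0.10 | 5000 | 115 | 130 |
| 0.75 | 0.15 | 5000 | 101 | 120 |

The six entries with $\delta\le0.225$ are underestimated by 7–20%. The entry with $\delta=0.575$, far from equal couplings, is underestimated by about 30%.

For the opposite quench, a dilute Thomas-Fermi minority of radius $R_B$ turns Eq. (7) into

$$
N_{DB}\simeq\sqrt{3|\delta|N_BR_B/8}\;\propto\;|\delta|^{1/2}N_B^{2/3}\omega^{-1/3}.
$$

Reference [5] reports 114, 96 and 85 filaments at $\omega=0.05$, $0.10$ and $0.15$. Scaling from the first value gives 90 and 79 with the exponent $-1/3$. The exponent $-2/3$ of the cloud radius, invoked there, gives 72 and 55. The prefactor does not transfer, however: for $N_B=1000$ and $g^f_{AB}=1.2$ the formula gives 86 solitons, against 47 visible filaments.

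## VI. Conclusions

We have derived the number of solitons created by an interaction quench in a mixture with nearly equal couplings. On the miscible side, the radiated atom number is bounded in terms of the domain walls alone [Eq. (12)]. This forces a large domain to break into solitons of $N_*$ atoms each. Their depth distribution is independent of the initial wall profile [Eq. (18)]. For the immiscible ground state, the eigenvalues and the count are explicit [Eqs. (23) and (24)].

These statements concern the discrete spectrum of the uniform LL model. We have not proved pointwise asymptotics for the density, nor a counting law for Eq. (2) with a trap or with strongly unequal couplings.

Finding the analogue of $N_*$ far from equal couplings is a natural next step. A direct experimental test appears possible in uniform mixtures such as those of Ref. [12], using a miscible pair of states. Equation (18) applies equally to a domain imprinted optically, so such a test would not require tuning the interactions.

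## References

[1] I. Danaila, M. A. Khamehchi, V. Gokhroo, P. Engels, and P. G. Kevrekidis, Phys. Rev. A **94**, 053617 (2016).

[2] G. C. Katsimiga et al., *Observation and analysis of multiple dark-antidark solitons in two-component Bose-Einstein condensates*, arXiv:2003.00259.

[3] C. Hamner, J. J. Chang, P. Engels, and M. A. Hoefer, Phys. Rev. Lett. **106**, 065302 (2011).

[4] S. I. Mistakidis, G. C. Katsimiga, P. G. Kevrekidis, and P. Schmelcher, New J. Phys. **20**, 043052 (2018).

[5] H. Kiehn, S. I. Mistakidis, G. C. Katsimiga, and P. Schmelcher, arXiv:1902.09316.

[6] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[7] A. Romero-Ros, G. C. Katsimiga, P. G. Kevrekidis, B. Prinari, G. Biondini, and P. Schmelcher, *On-demand generation of dark-bright soliton trains in Bose-Einstein condensates*, arXiv:2109.11351.

[8] C. Qu, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **116**, 160402 (2016).

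[9] T. Congy, A. M. Kamchatnov, and N. Pavloff, SciPost Phys. **1**, 006 (2016).

[10] S. K. Ivanov, A. M. Kamchatnov, T. Congy, and N. Pavloff, *Solution of the Riemann problem for polarization waves in a two-component Bose-Einstein condensate*, arXiv:1709.04193.

[11] O. Gamayun, Y. Miao, and E. Ilievski, *Domain wall dynamics in the Landau-Lifshitz magnet and the classical-quantum correspondence for spin transport*, arXiv:1901.08944.

[12] G. Brochier et al., *Breathing and fission of magnetic multi-solitons*, arXiv:2603.09357.

[13] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[14] A. M. Kosevich, B. A. Ivanov, and A. S. Kovalev, Phys. Rep. **194**, 117 (1990).

[15] R. F. Bikbaev, A. I. Bobenko, and A. R. Its, Theor. Math. Phys. **178**, 143 (2014).

[16] J. C. Bronski and M. A. Johnson, Commun. Math. Phys. **288**, 821 (2009); arXiv:0709.2151.

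[17] J. B. Garnett, *Bounded Analytic Functions* (Springer, 2007), Chap. II.

[18] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).
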